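\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bsf}{\mathbf{f}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bzed}{\mathbf{0}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bph}{\boldsymbol{\varphi}}
\newcommand{\TT}{\mathbb{T}^d}
\newcommand{\ZZ}{\mathbb{Z}^d}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Ler}{\mathscr{P}}
\newcommand{\rd}{\mathrm{d}}

\title[Statistical Euler Solutions, Mode by Mode]{An Elementary Proof of the
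Infinite-Reynolds Limit Theorem for Landau-Lifschitz Fluctuating Hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eyink \& Peng showed that, under a Besov bound uniform in the Reynolds number,
the laws of the truncated Landau-Lifschitz-Navier-Stokes equations on the torus
are tight, and that their infinite-Reynolds limits are space-time statistical
solutions of the incompressible Euler equations with the prescribed initial law.
We give a short proof of this theorem, with the same hypotheses and in the same
topology. No term of the equations is estimated in a Besov space. Instead, the
Fourier mode with wavevector $\bk$ is shown, path by path, to have H\"older norm
$O(|\bk|^2)$ in time. This crude bound and the hypothesis confine the solutions,
with high probability, to an explicit compact set. The four assertions of the
theorem then follow from textbook properties of weak convergence.
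\end{abstract}

\maketitle

\section{Introduction}

A turbulent flow may stay random in a limit where every source of randomness has
been switched off. This effect, called {\it spontaneous stochasticity}, was
foreseen by Lorenz \cite{lorenz}. It was identified for particle trajectories by
Bernard, Gaw\c{e}dzki \& Kupiainen \cite{bgk} and for the velocity itself by
Mailybaev \cite{mailybaev}. Molecular agitation is a source of randomness present
in every real fluid, and the shell-model simulations of Bandak et al.\
\cite{bandak} indicate that it is strong enough to trigger the effect. Its usual
description is the fluctuating hydrodynamics of Landau \& Lifschitz
\cite{landau}, in which the Navier-Stokes equations are driven by a white-noise
stress and are understood with a cutoff at a large wavenumber. Viscosity and
noise both disappear formally as the Reynolds number $Re$ tends to infinity. One
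therefore expects the limiting statistics to be those of an ensemble of Euler
solutions.

Eyink \& Peng \cite{EP} proved a theorem to this effect, in which the limits are
space-time statistical solutions as defined by Vishik \& Fursikov \cite{VF}.
Energy bounds alone are known to give only generalized limits, such as
measure-valued ones \cite{diperna}, and so the theorem assumes some spatial
regularity uniformly in $Re$. Deterministic results under hypotheses of this kind
are due to Chen \& Glimm \cite{chen} and later authors \cite{CV,DE,DN}; see
\cite{drivas} for a recent survey. Results for single-time statistics are found
in \cite{LMP,FMW}, and a general theory of limits of measures on trajectories in
\cite{BMR}. The only proof of the Eyink-Peng theorem known to us is the original
one. It passes through nine lemmas, and it draws on the Aubin-Lions-Simon
theorem, a Fourier multiplier theorem and a product estimate in Besov spaces, the
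Lizorkin representation, the Littlewood-Paley theorem and the Bochner-Minlos
theorem.

We show here that none of these tools is needed. The reason is that the norm in
which the theorem requires continuity in time is very weak. It is dominated by a
weighted sum of Fourier coefficients, with weights that are summable against
$|\bk|^2$. It is thus enough to bound each mode separately by a multiple of
$|\bk|^2$, and such a bound can be read off from the equation. On a single mode
the Leray projection is a matrix of norm one, the cutoff is a factor $0$ or $1$,
the nonlinear stress is bounded by the kinetic energy, and the noise is a
finite-dimensional Brownian motion.

The individual devices that we use are classical. Compactness is extracted from
the equicontinuity of Galerkin coefficients as in Hopf's construction of
Navier-Stokes solutions \cite{hopf}, and our inequality \eqref{friedrichs} is a
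variant of the Friedrichs inequality used there. We derive it by mollification,
which serves a similar purpose in \cite{LMP}. The pathwise treatment of additive
noise goes back at least to Bensoussan \& Temam \cite{BT}. From \cite{VF,EP} we
keep the overall plan, which is to prove tightness and then to show that a
residual vanishes. Our contribution is the reduction of the whole theorem to one
estimate on single modes.

{\it Theorem Statement}. The setting is that of \cite{EP}. Fix $T>0$ and $d\geq2$,
together with exponents
\[ 2<r,p<\infty,\qquad 0<\sigma<1,\qquad \beta\geq 1+\sigma+2d. \]
The torus $\TT=[0,2\pi)^d$ carries normalized Lebesgue measure, and
$\hat\bv_\bk$, $\bk\in\ZZ$, denote the Fourier coefficients of a field $\bv$. The
cutoff $\pi_\Lambda$ keeps the modes with $|\bk|_\infty<\Lambda$. The Leray
projection $\Ler$ multiplies $\hat\bv_\bk$ by
$\Ler_\bk=I-\bk\otimes\bk/|\bk|^2$, with $\Ler_\bzed=I$. With $\nu=1/Re$, the
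dimensionless {\it Landau-Lifschitz-Navier-Stokes equations} read
\begin{equation}\label{llns}
\rd\bu^\nu=\Ler\big[-\nabla\cdot\pi_\Lambda(\bu^\nu\otimes\bu^\nu)
+\nu\triangle\bu^\nu+\pi_\Lambda\bsf\big]\,\rd t
+\nu^\kappa\,\Ler\nabla\cdot\pi_\Lambda\,\rd\bxi,
\qquad \bu^\nu(0)=\pi_\Lambda\ba .
\end{equation}
Here $\kappa=3(d+2)/8$, and $\Lambda=\Lambda(\nu)\in\{1,2,4,\dots\}$ satisfies
$\Lambda\sim\nu^{-\alpha}$ as $\nu\to0$ for some $\alpha\in[3/4,1]$. The force
$\bsf\in C^0([0,T]\times\TT)$ is deterministic and has zero spatial mean. The
noise is $\bxi(\bx,t)=\sum_\bk\bxi^\bk(t)e^{i\bk\cdot\bx}$, where the
$\bxi^\bk=\overline{\bxi^{-\bk}}$ are complex matrix-valued Brownian motions
with\footnote{In \cite{EP} the coefficient $2/d$ is written with its
three-dimensional value $2/3$. It plays no role below.}
\[ \EE\big[\xi^\bk_{ij}(t)\,\xi^{\bk'}_{lm}(t')\big]
=\big(\delta_{il}\delta_{jm}+\delta_{im}\delta_{jl}
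-\tfrac2d\delta_{ij}\delta_{lm}\big)\,\delta_{\bk+\bk',\bzed}\,\min(t,t'). \]
The initial datum $\ba$ is independent of $\bxi$. Its law $\mu$ is any Borel
probability measure on $L^p(\TT)$ carried by divergence-free fields of zero mean.
The same pair $(\ba,\bxi)$ is used for every $\nu$, and $\PP$ and $\EE$ refer to
its joint law.

Because of the cutoff, \eqref{llns} is a finite system of It\^o equations. It has
a unique global strong solution \cite[Section 3]{flandoli}, which is a continuous
path of zero-mean trigonometric polynomials with modes $|\bk|_\infty<\Lambda$.
Its law $P^\nu_\mu$ is thus a Borel probability measure on the Banach space
\[ \cZ:=L^r([0,T],L^p(\TT))\cap C^0([0,T],Y),
\qquad Y:=B^{\sigma-\beta}_{p/2,\infty}(\TT), \]
whose norm is the sum of the two norms. The regularity {\it hypothesis} is
\begin{equation}\label{besov}
H:=\sup_{\nu>0}\EE\big[N(\bu^\nu)^2\big]<\infty,\qquad
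N(\bu):=\Big(\int_0^T\|\bu(t)\|^r_{B^\sigma_{p,\infty}}\,\rd t\Big)^{1/r}.
\end{equation}
As in the proof in \cite{EP}, membership of $\bu\in L^r([0,T],L^p)$ in
$L^r([0,T],B^\sigma_{p,\infty})$ means that $N(\bu)<\infty$.

\begin{theorem}[Eyink \& Peng \cite{EP}]\label{main}
In the above setting, assume \eqref{besov}.

\noindent
(i) The family $\{P^\nu_\mu:\nu>0\}$ is tight on $\cZ$ with its norm topology. In
particular, $P^{\nu_n}_\mu$ converges weakly along some sequence $\nu_n\to0$ to a
Borel probability measure $P_\mu$ on $\cZ$.

\smallskip\noindent
Every such limit $P_\mu$ has the following properties.

\noindent
(ii) $P_\mu$-almost every $\bu$ lies in
$L^r([0,T],B^\sigma_{p,\infty}(\TT))\cap C^0([0,T],Y)$ and has zero spatial mean
at every $t\in[0,T]$.

\noindent
(iii) $P_\mu$-almost every $\bu$ satisfies, in the sense of space-time
distributions,
\[ \partial_t\bu=\Ler[-\nabla\cdot(\bu\otimes\bu)+\bsf],\qquad\nabla\cdot\bu=0. \]
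(iv) The trace $\gamma_0:\bu\mapsto\bu(0)$ is continuous from $\cZ$ to $Y$. The
measure $\gamma_{0*}P_\mu$ on $Y$ is carried by $L^p(\TT)$ and agrees with $\mu$
on all Borel subsets of $L^p(\TT)$.
\end{theorem}

Some comments on the proof and its scope follow.

\begin{rem}
The proof covers the endpoint $\beta=1+\sigma+2d$ and requires no moment of
$\mu$. Both features belong to the statement in \cite{EP}, although the argument
written there uses the strict inequality to estimate the noise and controls the
initial data in expectation.
\end{rem}

\begin{rem}
We obtain at no extra cost that $P_\mu$-almost every path is H\"older continuous
from $[0,T]$ to $Y$, with any exponent less than $\min(1/2,\,1-2/r)$. See
section \ref{sec:ii}. In \cite[Remark 5]{EP} such continuity is reported for the
variant of the theorem in which the Besov spaces have finite third index.
\end{rem}

\begin{rem}
Several assumptions are used only in part. The proof goes through unchanged for
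$p=2$, for any $\beta>\sigma+d+2$, and for any cutoff with $\Lambda\to\infty$ as
$\nu\to0$. Independence of different noise modes is never used. We take the range
$\nu>0$ in \eqref{besov} and in (i) literally. If both are restricted to an
interval $0<\nu\leq\nu_0$, then the last paragraph of the proof of
Lemma \ref{bound} can be deleted and any $\kappa>0$ is allowed.
\end{rem}

\begin{rem}
The theorem remains conditional on \eqref{besov}, whose empirical support is
reviewed in \cite[Section 2]{EP}. It does not decide whether $P_\mu$ is unique,
or whether it is non-trivial when $\mu$ is a Dirac mass.
\end{rem}

\section{Analytical Background}\label{sec:back}

This section recalls the definitions of the two Besov norms, which are all that
we need from the theory of these spaces \cite[Chapter 3]{ST}, and rewrites
\eqref{llns} in Fourier variables. Vectors and matrices carry Euclidean norms and
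$\|\cdot\|_p$ is the norm of $L^p(\TT)$. We write $A\lesssim B$ if $A\leq CB$ with
a deterministic constant $C$ that depends only on the fixed data of the problem,
and never on $\nu$ or $\bk$.

The norm of positive order is defined by increments:
\begin{equation}\label{Bnorm}
\|\bv\|_{B^\sigma_{p,\infty}}=\|\bv\|_p
+\sup_{\bh\neq\bzed}|\bh|^{-\sigma}\|\bv(\cdot+\bh)-\bv\|_p .
\end{equation}
The norm of negative order is
\[ \|\bv\|_Y=\sup_{j\geq0}\,2^{j(\sigma-\beta)}
\Big\|\sum_\bk\chi_j(\bk)\,\hat\bv_\bk\,e^{i\bk\cdot\bx}\Big\|_{p/2}, \]
where the functions $0\leq\chi_j\leq1$ form a smooth dyadic partition of unity,
so that $1+|\bk|$ is comparable to $2^j$ on the support of $\chi_j$. Each map
$\bv\mapsto\hat\bv_\bk$ is plainly continuous on $Y$. In the other direction, the
triangle inequality gives
\begin{equation}\label{Ynorm}
\|\bv\|_Y\lesssim\sum_\bk w_\bk|\hat\bv_\bk|,
\qquad w_\bk:=(1+|\bk|)^{\sigma-\beta}.
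\end{equation}
Since $\beta-\sigma\geq2d+1>d+2$, the weights satisfy
\begin{equation}\label{weights}
\sum_\bk(1+|\bk|^2)\,w_\bk<\infty .
\end{equation}

Turning to the dynamics, we denote the $\bk$th mode of the Euler right-hand side by
\[ \bF_\bk(\bu):=\Ler_\bk\big[\hat\bsf_\bk
-i\,\widehat{(\bu\otimes\bu)}_\bk\,\bk\big]. \]
A Fourier coefficient is bounded by the $L^1$ norm, and $p\geq2$. Therefore
\begin{equation}\label{trivial}
|\hat\bu_\bk(t)|\leq\|\bu(t)\|_p,\qquad
|\bF_\bk(\bu)(t)|\leq\sup|\bsf|+|\bk|\,\|\bu(t)\|_p^2 .
\end{equation}
The noise in \eqref{llns} is additive, so the integrated equation contains no
stochastic integral. Almost surely, for all $t\in[0,T]$ and
$0<|\bk|_\infty<\Lambda$,
\begin{equation}\label{mode}
\hat\bu^\nu_\bk(t)=\hat\ba_\bk+\bD^\nu_\bk(t)
+i\nu^\kappa\Ler_\bk\bxi^\bk(t)\bk,\qquad
\bD^\nu_\bk(t):=\int_0^t\big[\bF_\bk(\bu^\nu)
-\nu|\bk|^2\Ler_\bk\hat\bu^\nu_\bk\big]\,\rd s .
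\end{equation}
All other modes of $\bu^\nu$ vanish identically.

\section{Proof of the Main Theorem}\label{sec:proofs}

The four parts are treated in order. We fix an exponent
$0<\theta<\min(1/2,\,1-2/r)$ and, for functions $g$ on $[0,T]$, we set
\[ \|g\|_{C^0}=\sup_t|g(t)|,\qquad
\|g\|_{C^\theta}=\|g\|_{C^0}+\sup_{s\neq t}\frac{|g(t)-g(s)|}{|t-s|^\theta}. \]
Two results are quoted from probability textbooks. The first holds on every
metric space, whether separable or not.

\medskip\noindent
{\bf Theorems 5.1, 2.1 and 1.2 of \cite{billingsley}}: {\it For Borel probability
measures on a metric space:
(a) every tight sequence has a weakly convergent subsequence (Prokhorov);
(b) if $Q_n\to Q$ weakly and $K$ is closed, then $Q(K)\geq\limsup_nQ_n(K)$;
(c) a measure is determined by its integrals of bounded continuous functions.}

\medskip\noindent
{\bf Theorem I.2.1 of \cite{RY}} (Kolmogorov's criterion, applied to Brownian
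motion): {\it If $W$ is a real Brownian motion and $\theta<1/2$, then
$\|W\|_{C^\theta}$ has finite moments of all orders.}

\subsection{Proof of (i)}
For $R>0$ define
\[ K_R:=\Big\{\bu\in\cZ:\ N(\bu)\leq R,\ \text{ and }\
\|\hat\bu_\bk\|_{C^\theta}\leq R|\bk|^2,\ \ \bk\cdot\hat\bu_\bk\equiv0\
\text{ for all }\bk\in\ZZ\Big\}. \]
We show first that these sets are compact, and then that they capture the
solutions.

\begin{lemma}\label{compact}
$K_R$ is a compact subset of $\cZ$.
\end{lemma}

\begin{proof}
Let $G\geq0$ be a smooth kernel on $\TT$ with integral one, supported within
distance $\ell$ of the origin. By \eqref{Bnorm} we have
$\|\bv-G*\bv\|_p\leq\ell^\sigma\|\bv\|_{B^\sigma_{p,\infty}}$. We also have
$\|G*\bv\|_p\leq\sum_\bk|\hat G_\bk||\hat\bv_\bk|$, and $|\hat G_\bk|/w_\bk$ is
bounded because $G$ is smooth. Together with \eqref{Ynorm}, this gives for each
$\ell>0$ a constant $C_\ell$ such that
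\begin{equation}\label{friedrichs}
\|\bu\|_\cZ\leq\ell^\sigma N(\bu)+C_\ell\sum_\bk w_\bk\|\hat\bu_\bk\|_{C^0},
\qquad\bu\in\cZ .
\end{equation}

Take a sequence $\bu^n$ in $K_R$. By the Arzel\`a-Ascoli theorem and a diagonal
argument, we may pass to a subsequence along which every mode converges uniformly
on $[0,T]$. Apply \eqref{friedrichs} to $\bu^m-\bu^n$. Each term of the series
tends to zero as $m,n\to\infty$ and is at most $2R|\bk|^2w_\bk$, which is
summable by \eqref{weights}. Hence
$\limsup_{m,n}\|\bu^m-\bu^n\|_\cZ\leq2R\ell^\sigma$. As $\ell$ is arbitrary, the
subsequence is Cauchy and has a limit $\bu\in\cZ$.

The conditions on the modes pass to uniform limits. Along a further subsequence,
$\bu^n(t)\to\bu(t)$ in $L^p$ for a.e.\ $t$. The norm \eqref{Bnorm} is lower
semicontinuous on $L^p$, being a supremum of continuous functions, so Fatou's
lemma gives $N(\bu)\leq R$. Thus $\bu\in K_R$.
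\end{proof}

The initial datum and the noise enter the next lemma only through the random
variable
\[ X:=1+\|\ba\|_p+\sup_{\bk\neq\bzed}\frac{\|\bxi^\bk\|_{C^\theta}}{|\bk|}, \]
which does not depend on $\nu$. It is almost surely finite. Indeed, the
$\bxi^\bk$ with $\bk\neq\bzed$ all have the same law, so that the $(d+1)$th moment
of the supremum is at most
$\sum_{\bk\neq\bzed}|\bk|^{-d-1}\,\EE\|\bxi^\bk\|_{C^\theta}^{d+1}<\infty$.

\begin{lemma}\label{bound}
Let $M^\nu:=X+N(\bu^\nu)^2$. There is a constant $C$ such that, for each $\nu>0$,
almost surely $\bu^\nu\in K_{CM^\nu}$.
\end{lemma}

\begin{proof}
We have $N(\bu^\nu)\leq M^\nu$ because $X\geq1$, and $\bk\cdot\hat\bu^\nu_\bk=0$
because every term on the right of \eqref{mode} is orthogonal to $\bk$. It
remains to bound the modes with $0<|\bk|_\infty<\Lambda$. By \eqref{trivial}, the
integrand of $\bD^\nu_\bk$ has modulus
$\lesssim(1+\nu)|\bk|^2(1+\|\bu^\nu(s)\|_p^2)$, so its norm in $L^{r/2}([0,T])$ is
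$\lesssim(1+\nu)|\bk|^2M^\nu$. Since $\theta<1-2/r$, H\"older's inequality yields
\begin{equation}\label{drift}
\|\bD^\nu_\bk\|_{C^\theta}\lesssim(1+\nu)|\bk|^2M^\nu .
\end{equation}
The other two terms in \eqref{mode} have $C^\theta$ norms at most $X$ and
$\nu^\kappa|\bk|^2X$. Therefore
\[ \|\hat\bu^\nu_\bk\|_{C^\theta}\lesssim(1+\nu+\nu^\kappa)\,|\bk|^2M^\nu, \]
which proves the lemma on every bounded range of $\nu$.

For all sufficiently large $\nu$, the hypothesis forces $\Lambda(\nu)\leq1$, so
that $\bu^\nu\equiv\bzed$ and there is nothing to prove. To see this, suppose that
$\Lambda(\nu)>1$ along a sequence $\nu\to\infty$, and take $\bk=(1,0,\dots,0)$.
Solve the second component of \eqref{mode} for the noise and integrate in time,
using \eqref{trivial} and \eqref{drift}. This gives
$\nu^\kappa\int_0^T|\xi^\bk_{21}(t)|\,\rd t\lesssim(1+\nu)M^\nu$. The integral is
almost surely positive and $\kappa>1$, so $N(\bu^\nu)\to\infty$ almost surely along
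the sequence. By Fatou's lemma this contradicts \eqref{besov}.
\end{proof}

Lemma \ref{bound} and Markov's inequality now give
\begin{equation}\label{tight}
\sup_{\nu>0}P^\nu_\mu\big(\cZ\setminus K_{2CR}\big)\leq\PP(X>R)+\frac HR
\longrightarrow0\qquad\text{as }R\to\infty .
\end{equation}
By Lemma \ref{compact} the family is tight, and (a) supplies a sequence
$\nu_n\to0$ along which it converges weakly. In what follows, $P_\mu$ is the limit
along any such sequence. \qed

\subsection{Proof of (ii)}\label{sec:ii}
The sets $K_R$ are closed, so (b) and \eqref{tight} show that $P_\mu(K_R)\to1$ as
$R\to\infty$. Thus $P_\mu$-almost every $\bu$ belongs to some $K_R$. Such a $\bu$
lies in $C^0([0,T],Y)$ and has $N(\bu)<\infty$. Its spatial mean
$\hat\bu_\bzed(t)$ vanishes for every $t$, by the case $\bk=\bzed$ of the bound on
the modes. This proves (ii). We note also that $\nabla\cdot\bu(t)=0$ for every
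$t$, and that $\|\bu(t)-\bu(s)\|_Y\lesssim R|t-s|^\theta$ by \eqref{Ynorm} and
\eqref{weights}. \qed

\subsection{Proof of (iii)}
Incompressibility has just been obtained. For the momentum equation, fix
$\bk\neq\bzed$ and consider the residual of that one mode,
\[ \bE_\bk(\bu)(t):=\hat\bu_\bk(t)-\hat\bu_\bk(0)-\int_0^t\bF_\bk(\bu)\,\rd s . \]
The map $\bE_\bk$ is continuous from $\cZ$ to $C^0([0,T],\mathbb{C}^d)$. Indeed,
convergence in $\cZ$ implies uniform convergence of $\hat\bu_\bk$. It also implies
convergence of $\bu$ in $L^2([0,T]\times\TT)$, and hence of $\bu\otimes\bu$ in
$L^1([0,T]\times\TT)$.

For small $\nu$ we have $|\bk|_\infty<\Lambda$, so the cutoff produces no error in
this mode. By \eqref{mode}, $\bE_\bk(\bu^\nu)$ then consists of the viscous and
noise terms alone, and
\[ \EE\|\bE_\bk(\bu^\nu)\|_{C^0}\lesssim
\nu|\bk|^2H^{1/2}+\nu^\kappa|\bk|\,\EE\|\bxi^\bk\|_{C^0}\longrightarrow0
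\qquad\text{as }\nu\to0 . \]
The bounded continuous function $\min(1,\|\bE_\bk(\cdot)\|_{C^0})$ therefore has
integral zero under $P_\mu$. There are countably many $\bk$, and for $\bk=\bzed$
both $\hat\bu_\bzed$ and $\bF_\bzed(\bu)=\hat\bsf_\bzed$ vanish. Hence, for
$P_\mu$-almost every $\bu$, every mode $\hat\bu_\bk$ is absolutely continuous with
derivative $\bF_\bk(\bu)$.

Fix such a $\bu$, and let $\bph$ be a smooth vector field with compact support in
$(0,T)\times\TT$. Take the scalar product of
$\frac{\rd}{\rd t}\hat\bu_\bk=\bF_\bk(\bu)$ with $\hat\bph_{-\bk}(t)$, integrate by
parts in time, and sum over $\bk$. The sums converge absolutely, by
\eqref{trivial} and the rapid decay of the Fourier coefficients of $\bph$ and
$\partial_t\bph$. The result is
\[ \int_0^T\!\!\int_{\TT}\big[\bu\cdot\partial_t\bph
+(\bu\otimes\bu):\nabla\Ler\bph+\bsf\cdot\Ler\bph\big]\,\rd\bx\,\rd t=0, \]
which is the distributional form of the Euler equations. \qed

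\subsection{Proof of (iv)}
The trace is continuous because $\|\bu(0)\|_Y\leq\|\bu\|_\cZ$. By \eqref{Ynorm},
\eqref{weights} and the bound $|\hat\ba_\bk|\leq\|\ba\|_p$, the space $L^p$ embeds
continuously in $Y$, and
\[ \|\ba-\pi_\Lambda\ba\|_Y\lesssim\|\ba\|_p\sum_{|\bk|_\infty\geq\Lambda}w_\bk
\longrightarrow0\qquad\text{as }\Lambda\to\infty . \]
For any bounded continuous function $g$ on $Y$, weak convergence and dominated
convergence give
\[ \int g(\gamma_0\bu)\,\rd P_\mu(\bu)
=\lim_{n\to\infty}\int g\big(\pi_{\Lambda(\nu_n)}\ba\big)\,\rd\mu(\ba)
=\int g(\ba)\,\rd\mu(\ba). \]
By (c), it follows that $\gamma_{0*}P_\mu(A)=\mu(A\cap L^p)$ for every Borel set
$A\subset Y$.

It remains to check that every Borel subset of $L^p$ is Borel in $Y$. Let
$p'=p/(p-1)$. Since $L^p$ is the dual of $L^{p'}$, in which trigonometric
polynomials are dense, the closed $L^p$-ball with center $\bb$ and radius $\rho$
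equals
\[ \big\{\bv\in Y:\ |\langle\bv-\bb,\bph\rangle|\leq\rho\|\bph\|_{p'}\
\text{ for all trigonometric polynomials }\bph\big\}. \]
This set is closed in $Y$. As $L^p$ is separable, each of its open subsets,
including $L^p$ itself, is a countable union of such balls. These open sets are
thus Borel in $Y$, and so are all the sets of the $\sigma$-algebra that they
generate. We conclude that $\gamma_{0*}P_\mu(A)=\mu(A)$ for every Borel set
$A\subset L^p$, and in particular that $\gamma_{0*}P_\mu(L^p)=1$. \qed

\end{document}
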